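\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\isom}{\simeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Large subrings of $\Q$]{A short proof of Poonen's theorem
on large subrings of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Poonen's theorem that Hilbert's Tenth Problem
is undecidable, and that the analogue of Mazur's Conjecture fails
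for a curve, over certain rings $\Z[S^{-1}]$ with $S$ of density~$1$.
The curve is an elliptic curve with complex multiplication,
punctured at the origin and at $\pm\sqrt{-3}$ times a rational point.
This choice removes the need for the theorems of Vinogradov, Serre,
Chebotarev, and Siegel.
It also lets us invert all but $X^{1/2+o(1)}$ of the primes up to $X$.
\end{abstract}

\maketitle

%****************************************************************************
\section{Introduction}

\emph{Hilbert's Tenth Problem over} a subring $R$ of $\Q$ asks for
an algorithm that tells whether a given polynomial, in any number of
variables, has a zero with coordinates in $R$.
For $R=\Z$ there is none, by the theorem of Davis, Putnam, Robinson,
and Matijasevi\v{c}~\cite{DPR},\cite{Mat}.
The negative answer passes to any $R$ in which the arithmetic of the
positive integers can be copied by polynomial equations:

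\begin{definition}
A subset of $R^m$ is \emph{diophantine over $R$} if it is the projection
of the zero set in some $R^{m+n}$ of a polynomial over $R$.
A \emph{diophantine model} of $(\Z_{>0},+,\cdot)$ over $R$ is a bijection
from $\Z_{>0}$ to a diophantine set that carries the graphs of
$+$ and $\cdot$ to diophantine sets.
\end{definition}

Mazur~\cite{Mazur} conjectured that the closure of the rational points
in the real locus of a variety over $\Q$ has finitely many components,
which would rule out such a model over $\Q$~\cite{CZ}.
In 2003, Poonen showed that the analogous statement fails, and that a model
exists, over some rings in which almost every prime is inverted.
Write $\pi(X)$ for the number of primes up to $X$;
a set $T$ of primes has \emph{natural density $0$} if
$\#\{p \in T : p \le X\} = o(\pi(X))$.

\begin{theorem}[{Poonen \cite[Theorem~1.3]{Poonen}}]
\label{main}
One can find two disjoint recursive sets of primes $T_1$ and $T_2$,
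each of natural density $0$, with the following property.
Whenever $S$ is a set of primes with $T_1 \subseteq S$ and
$S \cap T_2=\emptyset$,
\begin{enumerate}
\item
for some affine curve $E'$ over $\Z[S^{-1}]$, the closure of
$E'(\Z[S^{-1}])$ in $E'(\R)$ is infinite and discrete;
\item
$(\Z_{>0},+,\cdot)$ has a diophantine model over $\Z[S^{-1}]$; and
\item
Hilbert's Tenth Problem over $\Z[S^{-1}]$ is undecidable.
\end{enumerate}
\end{theorem}

This paper gives a simpler proof of the whole of Theorem~\ref{main}.

\begin{remark} \hfill
\begin{enumerate}
\item[(i)]
About elliptic curves we need the basic properties of the canonical height
and of the formal group, and the Mordell--Weil group of one curve.
From analytic number theory we need three elementary facts
\cite[Theorems 7, 315, and~445]{HW}:
$\pi(X) \gg X/\log X$;
the number $\tau(k)$ of divisors of $k$ is $k^{o(1)}$;
and the sequence $\xi,2\xi,3\xi,\dots$ is equidistributed modulo~$1$
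when $\xi$ is irrational.
\item[(ii)]
The proof gives more than is stated:
our $T_2$ has at most $X^{1/2+o(1)}$ elements up to $X$.
\end{enumerate}
\end{remark}

Poonen starts from an elliptic curve with $E(\Q)=\Z P$
and takes $E'=E-\{O\}$.
He keeps a sequence of multiples of $P$ by putting the primes in their
denominators into $T_1$, and excludes the unwanted multiples by reserving
for $T_2$ a prime from each denominator.
If $nP$ is integral on this $E'$, then so is $dP$ for every $d \mid n$,
and so the multiples kept are prime multiples.
Placing them in $E(\R)$ calls for Vinogradov's equidistribution theorem.
Also, the prime reserved for a prime multiple $\ell P$ might a priori be
only about as large as $\ell$, so the proof that $T_2$ has density $0$ uses
Serre's open image theorem and the Chebotarev Density Theorem.
The existence of the reserved primes rests on the strong form of
Siegel's Theorem.

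The extensions in \cite{PS},\cite{EE},\cite{EES} build on this construction,
and the device of reserved primes reappears in \cite{CS}
and~\cite[Appendix~C]{RM}.
Recently OpenAI~\cite{OpenAI} announced that Hilbert's Tenth Problem over
$\Q$ is undecidable, and Bhargava and Burungale~\cite{BB} gave a diophantine
definition of $\Z$ in $\Q$, disproving Mazur's Conjecture.
Their theorem implies parts (2) and~(3) for every $S$.
But it relies on much deeper results, among them the Green--Tao theorem and
bounds for Faltings heights, and it does not supply the curve in part~(1).

We retain Poonen's plan of inverting some primes and reserving others,
as well as his last step, which turns a sequence close to $1,2,3,\dots$
into a model.
What is new is the curve $E'$.
We let $E$ have complex multiplication, and remove $\pm Q$ along with $O$,
where $Q=\sqrt{-3}\,P$.
The point $nP$ meets $Q$ at the primes in the denominator of
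$(n-\sqrt{-3})P$.
This denominator is large for a trivial reason: rational points cannot
approach $Q$ at the real place or at the bad primes.
Since $n-\sqrt{-3}$ has norm $n^2+3$, we can find a prime $q_n$ in it
modulo which $P$ has order nearly $n^2$, rather than $n$.
The $q_n$ then have density $0$ just because of their size.
Moreover, the reciprocals of these orders have a finite sum, so a single
average over an arithmetic progression finds the multiples to be kept.
These need not be prime multiples.

%****************************************************************************
\section{The punctured elliptic curve}
\label{setup}

Let $E$ be the elliptic curve $y^2=x^3+2$.
The group $E(\Q)$ is infinite cyclic, with generator $P=(-1,1)$
\cite[Cremona label 1728a1]{LMFDB}.
The cubic has one real root, so $E(\R) \isom \R/\Z$.
Every prime $p \ge 5$ is a prime of good reduction; let $r_p$ be the order
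of $P$ in $E(\F_p)$. Thus $r_p \le 2p+1 \le 3p$.

Let $\omega$ be a primitive cube root of unity, and put
$\theta=\omega-\omega^2$, so that $\theta^2=-3$.
The ring of integers $\OO=\Z[\omega]$ of $K=\Q(\omega)$ is a principal ideal
domain containing $\Z[\theta]$ with index~$2$.
The rule $\omega(x,y)=(\omega x,y)$ makes $E(K)$ an $\OO$-module. Put
\[
	Q=\theta P=(-\omega,1)+(-\omega^2,-1)=(-7/3,\ 17\theta/9).
\]
Removing $O$ and $\pm Q$ from $E$ leaves the affine curve
\[
	E'=\Spec \Z[1/6][x,y,z]/(y^2-x^3-2,\ (3x+7)z-1).
\]

For $n \ge 1$, the rational number $3x(nP)+7$ is nonzero, since
$Q \notin E(\Q)$.
Let $S_n$ be the set of primes $p \ge 5$ dividing its numerator or its
denominator. Note that $S_1=\emptyset$.
For any set of primes $S$ containing $2$ and $3$, the equations of $E'$ give
\begin{equation}
\label{integral}
	\pm nP \in E'(\Z[S^{-1}]) \quad\iff\quad S_n \subseteq S.
\end{equation}

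Let $\pp$ be a prime of $K$ above $p \ge 5$.
The kernel of reduction modulo $\pp$ consists of $O$ and the points with
$v_\pp(x)<0$, so it is stable under $\omega$. Hence
\[
	I_\pp=\{\, \beta \in \OO : \beta P \equiv O \pmod{\pp} \,\}
\]
is an ideal of $\OO$, and $I_\pp \cap \Z=r_p\Z$.

\begin{lemma}
\label{reduction}
We have $p \in S_n$ if and only if $nP$ is congruent to $O$, $Q$, or $-Q$
modulo~$\pp$. When this holds, $r_p \mid n(n^2+3)$.
\end{lemma}

\begin{proof}
The prime $p$ divides the denominator of $3x(nP)+7$ exactly when
$nP \equiv O$.
It divides the numerator exactly when $x(nP) \equiv x(Q)$, that is,
when $nP \equiv \pm Q$.
In each case $I_\pp$ contains one of $n$, $n-\theta$, $n+\theta$,
and therefore contains their product.
\end{proof}

%****************************************************************************
\section{Denominators and large orders}
\label{S:denominators}

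For nonzero $\beta \in \OO$ we have $\beta P \ne O$, because
$\bar\beta\beta P \ne O$.
Let $d_\beta \in \OO$, defined up to a unit, be the prime-to-$6$ part of the
denominator of $x(\beta P)$ in lowest terms.

\begin{lemma}
\label{denominators}
There is a constant $c>0$ for which the following hold.
\begin{enumerate}
\item[(a)]
$\log|d_\beta| \le c|\beta|^2+O(1)$, and $\#S_n=O(n^2)$.
\item[(b)]
$\log|d_{n-\theta}|=cn^2+O(1)$ for $n \ge 1$.
\item[(c)]
If $\alpha,\delta \in \OO$ are nonzero, $\delta \mid \alpha$,
and $\pp \mid d_\delta$, then
$v_\pp(d_\alpha) \le v_\pp(k^2 d_\delta)$, where $k=\alpha\bar\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)
Let $h$ be the absolute logarithmic height.
The canonical height, suitably normalized, is a quadratic form $\hat h$
on $E(K)$ that is positive at points of infinite order and satisfies
$\hat h(W)=h(x(W))+O(1)$ \cite[VIII.9.3]{AEC}. Put $c=\hat h(P)$.
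Multiplication by $\omega$ preserves $h \circ x$, and hence $\hat h$.
So the quadratic forms $\hat h(\beta P)$ and $c|\beta|^2$ on $\OO$ agree at
$1$, $\omega$, and $1+\omega=-\omega^2$, and are therefore equal.

For $v \in \{2,3,\infty\}$, the number $-3$ is not a square in $\Q_v$,
so $|\cdot|_v$ has just one extension to $K$.
The definition of $h$ now gives
\begin{equation}
\label{height}
	\log|d_\beta|+\sum_{v \in \{2,3,\infty\}}
	\log\max\{1,|x(\beta P)|_v\}
	= h(x(\beta P)) = c|\beta|^2+O(1).
\end{equation}
This proves the first claim. It also shows that the numerator and
denominator of $3x(nP)+7$ have size at most $e^{O(n^2)}$,
which proves the second.

(b)
For $v \in \{2,3,\infty\}$ we have $y(Q) \notin \Q_v$.
Thus $\{\, W-Q : W \in E(\Q_v) \,\}$ is a compact subset of $E(K_v)$
that misses $O$, and $|x|_v$ is bounded on it.
It contains every point $(n-\theta)P=nP-Q$,
so the sum in~\eqref{height} is $O(1)$ for $\beta=n-\theta$.

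(c)
The prime $\pp$ is unramified and does not divide $6$.
Hence the formal logarithm $\lambda$ is an isomorphism from the kernel of
reduction in $E(K_\pp)$ to the additive group $\pp\OO_\pp$, and
$v_\pp(x(W))=-2v_\pp(\lambda(W))$ for $W \ne O$ in this kernel
\cite[IV.6.4,~VII.2.2]{AEC}.
In particular $\lambda(\omega W)$ and $\lambda(W)$ have the same valuation,
so by additivity $v_\pp(\lambda(\beta W)) \ge v_\pp(\lambda(W))$
for all $\beta \in \OO$.
Taking $W=\alpha P$ and $\beta=\bar\alpha\delta$, we get
\[
	v_\pp(d_\alpha)=2v_\pp(\lambda(\alpha P))
	\le 2v_\pp(\lambda(k\delta P))
	=2v_\pp(k\lambda(\delta P))=v_\pp(k^2d_\delta). \qedhere
\]
\end{proof}

\begin{proposition}
\label{largeorder}
Fix $\epsilon>0$. For all large $n$, some $p \in S_n$ has
$r_p \ge n^{2-\epsilon}$.
\end{proposition}

\begin{proof}
Put $\alpha=n-\theta$ and $k=n^2+3$.
For each $\pp \mid d_\alpha$, the ideal $I_\pp$ divides $\alpha$.
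Let $\Delta$ consist of one generator of each distinct ideal arising
in this way.
At most $\tau(k)^2$ ideals of $\OO$ divide $k$, so $\#\Delta \le n^{o(1)}$.
By Lemma~\ref{denominators}(c), $d_\alpha$ divides
$k^2\prod_{\delta \in \Delta} d_\delta$.
Parts (a) and~(b) then give
\[
	cn^2 \le O(\log n)+\sum_{\delta \in \Delta} O(|\delta|^2).
\]
So for large $n$, some $\delta \in \Delta$ has
$|\delta|^2 \ge 2n^{2-\epsilon}$.

Choose $\pp \mid d_\alpha$ with $I_\pp=\delta\OO$, and let $p$ be the prime
below $\pp$. Then $nP \equiv Q \pmod{\pp}$, so $p \in S_n$.
The ring $\OO/I_\pp$ has $|\delta|^2$ elements, and the image of $\Z$ in it
has $r_p$ elements.
Since $\theta \equiv n \pmod{I_\pp}$, this image is also the image of
$\Z[\theta]$, so its index is at most~$2$. Thus $r_p \ge |\delta|^2/2$.
\end{proof}

\begin{remark}
Comparing $d_\alpha$ with the terms indexed by divisors of $\alpha$ is the
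method of Silverman~\cite{Silverman}.
Streng~\cite{Streng} proved a primitive divisor theorem for sequences
indexed by an endomorphism ring (see also~\cite{Verzobio}),
which implies a sharper form of Proposition~\ref{largeorder}.
His proof uses inclusion-exclusion and diophantine approximation.
We avoid the first by giving up a factor $n^\epsilon$,
and the second by treating only the indices $n-\theta$.
\end{remark}

Fix $n_0 \ge 4$ such that the conclusion of Proposition~\ref{largeorder}
holds with $\epsilon=1/2$ for all $n \ge n_0$. For $n \ge n_0$, put
\[
	\rho_n=\max_{p \in S_n} r_p \ge n^{3/2},
\]
and let $q_n$ be the least prime in $S_n$ attaining the maximum.
The map $n \mapsto q_n$ is computable.

\begin{corollary}
\label{collision}
Let $n \ge n_0$ and $m \ge 1$. If $q_n \in S_m$ and $m \ne n$,
then $n \le (2m)^{2/3}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{reduction} at a prime above $q_n$.
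Since $\rho_n>n$, we have $nP \not\equiv O$, so $nP \equiv \pm Q$.
Hence $mP$ is congruent to $O$ or $\pm nP$, and $\rho_n$ divides one of the
nonzero integers $m$, $m-n$, $m+n$.
Therefore $n^{3/2} \le m+n \le m+n^{3/2}/2$.
\end{proof}

%****************************************************************************
\section{The sets $T_1$ and $T_2$}

For $m \ge 1$, define
\[
	\mu_m=\sum_{p \in S_m}\frac{1}{\pi(p)}
	\;+\; \#\{\, n \ge n_0 : n \ne m \text{ and } q_n \in S_m \,\}.
\]
By Corollary~\ref{collision}, this is a rational number computable from $m$.
It measures the cost of keeping $mP$: the first term weighs the primes that
must be inverted, and the second counts the other multiples that would lose
their reserved prime.

For $i \ge 1$, let $m_i$ be the least positive integer such that
\begin{equation}
\label{conditions}
	\mu_{m_i} \le 2^{-i} \qquad\text{and}\qquad
	i<x(m_iP)<i+\frac{1}{10i}.
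\end{equation}
Section~\ref{construction} will show that $m_i$ exists;
it can then be computed by trying $1,2,3,\dots$ in turn.
Define the disjoint sets
\[
	T_1=\{2,3\} \cup \bigcup_{i \ge 1} S_{m_i},
	\qquad
	T_2=\{\, q_n : n \ge n_0 \,\}-T_1.
\]

\begin{proposition}
\label{integerpoints}
Suppose that $T_1 \subseteq S$ and $S \cap T_2=\emptyset$.
Then $E'(\Z[S^{-1}])$ consists of all the points $\pm m_iP$
and at most finitely many others.
\end{proposition}

\begin{proof}
Every rational point of $E'$ is $\pm nP$ for some $n \ge 1$,
so we may use~\eqref{integral}.
We have $S_{m_i} \subseteq S$ for all $i$.
Suppose that $n \ge n_0$ is none of the $m_i$.
Since each $\mu_{m_i}$ is less than~$1$, the prime $q_n$ lies in no $S_{m_i}$.
Thus $q_n \in T_2$, and $S_n \not\subseteq S$.
\end{proof}

%****************************************************************************
\section{Construction of the $m_i$}
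\label{construction}

We will show that $\mu_m$ is small on average over $m \equiv 1 \pmod{k!}$
when $k$ is large. For $k \ge 0$, put
\[
	\sigma_k=\sum_{\substack{p \ge 5\\ r_p>k}}\frac{1}{\pi(p)\,r_p}
	+\sum_{\substack{n \ge n_0\\ \rho_n>k}}\frac{1}{\rho_n}.
\]

\begin{lemma}
\label{tail}
We have $\sigma_k \to 0$ as $k \to \infty$.
\end{lemma}

\begin{proof}
Each term of $\sigma_0$ is absent from $\sigma_k$ for large $k$,
so it is enough to show that $\sigma_0$ is finite.
The second series converges because $\rho_n \ge n^{3/2}$.
For the first, note that $1/(ab) \le a^{-4/3}+b^{-4}$ for $a,b>0$,
as one sees by separating the cases $a \le b^3$ and $a>b^3$.
Also $p \in S_{r_p}$, so only $O(r^2)$ primes have $r_p=r$. Hence
\[
	\sum_{p \ge 5}\frac{1}{\pi(p)\,r_p}
	\le \sum_{j \ge 1} j^{-4/3}+\sum_{r \ge 1} O(r^2)\,r^{-4}<\infty.
	\qedhere
\]
\end{proof}

\begin{lemma}
\label{average}
Fix $k \ge 1$, and let $M=k!$. Then as $N \to \infty$,
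\[
	\sum_{t=1}^N \mu_{1+tM} \le 12\sigma_k N+o(N).
\]
\end{lemma}

\begin{proof}
Let $\nu(p)$ be the number of $t \in \{1,\dots,N\}$ with $p \in S_{1+tM}$.
We claim that if $\nu(p)>0$, then
\begin{equation}
\label{count}
	r_p>k \qquad\text{and}\qquad \nu(p) \le \frac{12N}{r_p}+3.
\end{equation}
Indeed, let $p \in S_m$ with $m \equiv 1 \pmod M$, and apply
Lemma~\ref{reduction}.
If $r_p \le k$, then $r_p \mid M$, so $mP \equiv P$ and $p \in S_1$;
but $S_1$ is empty.
Next, $r_p$ divides $m(m^2+3)$, which is $4$ modulo $M$,
so $\gcd(r_p,M) \le 4$.
Thus $MP$ has order at least $r_p/4$ modulo $p$, and each of the three
congruences $P+tMP \equiv O,Q,-Q$ holds for at most $4N/r_p+1$ values of $t$.
This proves~\eqref{count}.

Exchanging the order of summation and using Corollary~\ref{collision},
we find that
\[
	\sum_{t=1}^N \mu_{1+tM} \le \sum_{p \ge 5}\frac{\nu(p)}{\pi(p)}
	+\sum_{n_0 \le n \le (2+2NM)^{2/3}} \nu(q_n).
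\]
Apply~\eqref{count} to each nonzero term on the right.
The main terms $12N/r_p$ contribute at most $12\sigma_kN$ in all.
The first sum has $O(N^3)$ nonzero terms by Lemma~\ref{denominators}(a),
and their denominators $\pi(p)$ are distinct positive integers,
so there the constant $3$ contributes $O(\log N)$.
In the second sum it contributes $O(N^{2/3})$.
\end{proof}

\begin{proposition}
For each $i \ge 1$, there is a positive integer $m_i$
satisfying~\eqref{conditions}.
\end{proposition}

\begin{proof}
The condition $i<x<i+1/(10i)$ defines a nonempty open subset of
$E(\R) \isom \R/\Z$. Choose an arc in it, of length $\eta>0$.
By Lemma~\ref{tail}, we can fix $k \ge 1$ with $12\sigma_k<2^{-i}\eta$.
Let $M=k!$.
Since $MP$ has infinite order, the points $P+tMP$ are equidistributed,
so $(\eta+o(1))N$ of those with $1 \le t \le N$ lie in the arc.
If all of these had $\mu_{1+tM}>2^{-i}$, the sum in Lemma~\ref{average}
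would be at least $(2^{-i}\eta+o(1))N$, which is impossible for large $N$.
\end{proof}

%****************************************************************************
\section{Recursiveness and densities of $T_1$ and $T_2$}

\begin{proposition}
The set $T_1$ is recursive and has natural density $0$.
\end{proposition}

\begin{proof}
If $p \in S_{m_i}$, then $1/\pi(p) \le \mu_{m_i} \le 2^{-i}$, so $2^i \le p$.
Thus membership of $p$ in $T_1$ is settled by computing $S_{m_i}$ for
$i \le \log_2 p$.

By~\eqref{conditions}, the series $\sum_{p \in T_1} 1/\pi(p)$ converges.
For $2 \le Y<X$,
\[
	\frac{\#\{p \in T_1 : p \le X\}}{\pi(X)}
	\le \frac{\pi(Y)}{\pi(X)}+\sum_{p \in T_1,\ p>Y}\frac{1}{\pi(p)}.
\]
Let $X \to \infty$, and then let $Y \to \infty$.
\end{proof}

\begin{proposition}
The set $T_2$ is recursive and has at most $X^{1/2+o(1)}$ elements up to $X$.
In particular, it has natural density $0$.
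\end{proposition}

\begin{proof}
We have $3q_n \ge \rho_n \ge n$. So to decide whether $p \in T_2$,
compare $p$ with $q_n$ for $n_0 \le n \le 3p$, and test whether $p \in T_1$.
Proposition~\ref{largeorder} gives $q_n \ge \rho_n/3 \ge n^{2-o(1)}$,
whence the bound. Finally, $\pi(X) \gg X/\log X$.
\end{proof}

%****************************************************************************
\section{Proof of Theorem~\ref{main}}

Let $S$ be as in the theorem, and put $R=\Z[S^{-1}]$ and $x_i=x(m_iP)$.
Since $2,3 \in S$, we may view $E'$ as a curve over $R$.
We have $x_i \to \infty$, so by Proposition~\ref{integerpoints} the set
$E'(R)$ is infinite and meets each bounded subset of $\R^3$ in a finite set.
It is therefore closed and discrete in $E'(\R)$. This proves~(1).

For~(2) we follow \cite[Section~10]{Poonen}, where Pheidas and the referee
are credited with simplifying the treatment of multiplication.
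Finite intersections and unions of diophantine sets are diophantine:
take the sum of the squares, or the product, of the defining polynomials.
The relation $u \ge 0$ is diophantine too, because it holds exactly when
$u$ is a sum of four squares in $R$.
Indeed, if $u=b/d \ge 0$ in lowest terms, then $d$ is a unit of $R$,
and $d^2u=bd$ is a sum of four integer squares by Lagrange's Theorem.

Let $A=\{x_1,x_2,\dots\}$. The map $i \mapsto x_i$ is a bijection
$\Z_{>0} \to A$, since $\lfloor x_i \rfloor=i$.
The set $B$ of $x$-coordinates of points of $E'(R)$ is diophantine,
and by Proposition~\ref{integerpoints} it is the union of $A$ and a finite set.
Hence for a large integer $C$, the set $A$ is the union of
$\{u \in B : u \ge C\}$ and a finite subset of $R$. So $A$ is diophantine.

\begin{lemma}
\label{rounding}
For positive integers $a$, $b$, and $s$,
\[
	a+b=s \iff |x_a+x_b-x_s| \le 1/2,
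	\qquad
	a^2=s \iff |x_a^2-x_s| \le 1/2.
\]
\end{lemma}

\begin{proof}
By~\eqref{conditions}, $0<x_i-i<1/10$ and $0<x_i^2-i^2<21/100$ for all $i$.
So $x_a+x_b-x_s$ and $x_a^2-x_s$ lie within $1/4$ of the integers
$a+b-s$ and $a^2-s$, respectively.
\end{proof}

By Lemma~\ref{rounding}, the graphs of addition and squaring correspond to
diophantine subsets of $A^3$ and $A^2$.
The relation $ab=s$ is equivalent to $(a+b)^2=a^2+b^2+s+s$, which involves
only these two operations, so its graph corresponds to a diophantine set
as well. This proves~(2).

The model effectively converts any polynomial equation in positive integers
into an equation that is solvable in $R$ exactly when the original one is
solvable. Solvability in positive integers is undecidable
\cite{DPR},\cite{Mat}, and (3) follows. \qed

%****************************************************************************
\end{document}
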